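\documentclass[11pt]{amsart}
\usepackage{amssymb,clipboard,mathtools,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise,noabbrev]{cleveref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\vtet}{v_{\textup{tet}}}
\newcommand{\voct}{v_{\textup{oct}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Xh}{\widehat{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
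\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title[Uniform models and volume asymptotics for rod complements]{Uniform models and volume asymptotics \\ for hyperbolic rod complements in the $3$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rod complement is the complement of finitely many disjoint closed geodesics in a flat $3$-torus. We show that when the rods are evenly spread, the hyperbolic metric is quasi-isometric to a model read directly from the Euclidean picture, with constants independent of the number and lengths of the rods. We then show that the volume is determined asymptotically by the local statistics of the rods. This gives an asymptotic formula for the volume in terms of generic rod parameters. For random direction vectors of length at most $T$, the volume divided by $T^{3/2}$ has a limiting distribution, and the positions of the rods affect it only by a factor $1+o(1)$.
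\end{abstract}

\maketitle

\section{Introduction}

Many crystals can be drawn as periodic packings of straight cylinders~\cite{OA}. The axes of the cylinders descend to disjoint closed geodesics in the $3$-torus, called \emph{rods}, and removing them leaves a \emph{rod complement}. Hui and Purcell began the geometric study of these manifolds~\cite{HP}, and Hui determined which of them are hyperbolic~\cite{Hui}. By Mostow--Prasad rigidity, the Euclidean picture determines the hyperbolic metric. The problem is to read one from the other, and in particular to read the hyperbolic geometry from the \emph{rod parameters}, the integer coordinates of the direction vectors.

Do, Hui and Purcell took up this problem for volume~\cite{DHP}. For $n$ rods with direction vectors of length about $T$, their general bounds place the volume between $n\,\vtet$ and a multiple of $T^2$, where $\vtet$ is the volume of the regular ideal tetrahedron. They obtained sharper estimates, using continued fractions, for a family in which all rods but one are parallel to a plane. They asked for two-sided bounds in terms of the rod parameters, and whether rod complements with the same parameters have comparable volumes~\cite[Section~6]{DHP}.

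Hyperbolic rod complements fibre over the circle, so Brock's volume estimate~\cite{Brock} and the model manifolds of Brock, Canary and Minsky~\cite{BCM} apply to them. However, the constants in these theorems depend on the fibre, whose complexity grows with the rod parameters. The estimates of Cremaschi, Rodr\'{\i}guez-Migueles and Yarmola for stratified links~\cite{CRY} have a similar dependence.

In this paper, we give a model whose constants do not depend on the topology. Lift the rods to lines in $\RR^3$. A \emph{window} is a convex piece of a plane that is framed by lines and pierced by none. We call a family of periodic packings \emph{uniform} if its lines do not crowd together and no limit of translates has a window; see \cref{Def:Uniform}. Skew lines may pass arbitrarily close to each other. The \emph{polygonal distance} between two points in the universal cover of the rod complement is the least number of straight segments of length at most $1$ needed to join them.

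\begin{named}{\cref{Thm:Model}}
\Copy{Model}{Let $\calF$ be a uniform family of periodic packings. There is a constant $C$ with the following property. For every $L\in\calF$, with flat torus $\TT_L$ and rod complement $M_L$, there is a $\pi_1(M_L)$-equivariant $(C,C)$-quasi-isometry from the universal cover of $M_L$, with the polygonal metric, to hyperbolic space with the cusp horoballs removed. Moreover, $M_L$ has systole at least $1/C$, and
\[
C^{-1}\,\vol(\TT_L)\leq \vol(M_L)\leq C\,\vol(\TT_L).
\]}
\end{named}

The model lets us pass to aperiodic limits, whose hyperbolic structures turn out to be rigid. As a result, the coarse volume estimate can be sharpened to an asymptotic equality.

\begin{named}{\cref{Thm:Local}}
\Copy{Local}{Let $(L_j)$ be a sequence in a uniform family. Suppose that a uniformly random translate of $L_j$ converges in distribution to a random arrangement of lines, and that the lines of this arrangement are almost surely disjoint. Then $\vol(M_{L_j})/\vol(\TT_{L_j})$ converges to a positive number that depends only on the limiting distribution.}
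\end{named}

We apply this to a fixed number of rods with large parameters. The lifts of a rod in $\RR^3/\ZZ^3$ with direction vector $\mathbf v$ form a coset of the group $H(\mathbf v)=\ZZ^3+\RR\mathbf v$. A closed subgroup of $\RR^3$ isomorphic to $\RR\times\ZZ^2$ will be called a \emph{line lattice}. Almost every $n$-tuple of line lattices is \emph{generic} in the explicit sense of \cref{Def:Generic}.

\begin{named}{\cref{Thm:Asymptotic}}
\Copy{Asymptotic}{For each $n\geq3$, there is a positive continuous function $\calD$ on the set of generic $n$-tuples of line lattices with the following property. Let $M_j$ be the complement of $n$ disjoint rods with direction vectors $\mathbf v_{1j},\ldots,\mathbf v_{nj}$, in any positions. Suppose that there are matrices $A_j\in\mathrm{GL}(3,\RR)$ such that $A_jH(\mathbf v_{ij})\to H_i$ for each $i$, where $(H_1,\ldots,H_n)$ is generic. Then $M_j$ is hyperbolic for large $j$, and
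\[
\vol(M_j)=\bigl(\calD(H_1,\ldots,H_n)+o(1)\bigr)\,|\det A_j|.
\]}
\end{named}

For three rods there is a canonical normalisation. Let $V$ be the matrix whose columns are the direction vectors, and take $A=|\det V|^{1/2}\,V^{-1}$. The three line lattices become parallel to the coordinate axes, and their cross-sections are planar lattices $\Lambda_1,\Lambda_2,\Lambda_3$ of covolume $1$. Whenever these converge to a generic triple, the volume is asymptotic to
\[
\calD(\Lambda_1,\Lambda_2,\Lambda_3)\,\sqrt{|\det(\mathbf v_1,\mathbf v_2,\mathbf v_3)|},
\]
with $\calD$ evaluated at the limit. The theorem covers almost all rod parameters, in the following sense.

\begin{named}{\cref{Cor:Random}}
\Copy{Random}{Fix $n\geq3$, and choose $n$ direction vectors independently and uniformly from the primitive vectors in $\ZZ^3$ of length at most $T$. Let $V_T^-$ and $V_T^+$ be the least and greatest volumes of a rod complement with these direction vectors. As $T\to\infty$:
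\begin{enumerate}
\item $V_T^+/V_T^-\to1$ in probability;
\item $V_T^\pm/T^{3/2}$ converges in distribution to a positive random variable; and
\item for every $\varepsilon>0$, there is $c>0$ such that, for large $T$ and with probability at least $1-\varepsilon$, all of these rod complements have systole at least $c$.
\end{enumerate}}
\end{named}

The main step is a uniform upper bound on the hyperbolic length of a short Euclidean loop. This is a local form of Thurston's compactness theorem for acylindrical manifolds~\cite{Thurston}, but the proof is different. We feed a cochain of the type used by Barge and Ghys~\cite{BG} and by Mineyev, Monod and Shalom~\cite{MMS} into a linear isoperimetric inequality with an exponential weight. The weight is summable because $\RR^3$ has polynomial growth, and this turns a bound on average into a bound at every point.

We also use Gromov's observation that branching along totally geodesic submanifolds preserves nonpositive curvature~\cite{Gromov}, Schwartz's extension of quasi-isometries over horoballs~\cite{Schwartz}, and McMullen's rigidity argument~\cite[Theorem~2.9]{McMullen}. The closest precedent for \cref{Thm:Local} that we know is the work of Champanerkar, Kofman and Purcell on the volume density of alternating links converging to the square weave~\cite{CKP}.

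The paper is organised as follows.
\begin{itemize}
\item \cref{Sec:Prelim} introduces uniform families, the branched cover and the polygonal metric.
\item \cref{Sec:Iso} proves the weighted isoperimetric inequality.
\item \cref{Sec:Lengths} bounds hyperbolic lengths from above.
\item \cref{Sec:Model} builds the model (\cref{Thm:Model}).
\item \cref{Sec:Local} proves that limits are rigid and that volume is local (\cref{Thm:Local}).
\item \cref{Sec:Asymptotic} derives the asymptotic formula (\cref{Thm:Asymptotic,Cor:Random}).
\item \cref{Sec:Discussion} lists some questions that remain.
\end{itemize}

\section{Preliminaries} \label{Sec:Prelim}

\subsection{Rod packings}

An \emph{arrangement} is a locally finite set $L$ of lines in $\RR^3$, with union $|L|$. It is a \emph{packing} if its lines are disjoint. A \emph{periodic packing} is a packing together with a lattice $\Lambda$ that preserves it. Its lines project to finitely many rods in $\TT_L=\RR^3/\Lambda$, and we write $M_L$ for their complement. Every rod complement arises in this way.

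An arrangement is \emph{$K$-separated} if non-parallel lines make an angle of at least $1/K$ and distinct parallel lines are at least $1/K$ apart. It then has boundedly many directions, and boundedly many of its lines meet each unit ball. Under convergence on compact sets, the $K$-separated arrangements form a compact metrisable space. Lines may intersect in a limit, but they cannot merge.

\begin{definition} \label{Def:Uniform}
A \emph{window} of $L$ is a nonempty open convex subset of a plane that is disjoint from $|L|$ and whose boundary in that plane lies in $|L|$. The whole plane is allowed. A family of periodic packings is \emph{uniform} if its members are $K$-separated for a common $K$, and no arrangement in the closure of the set of their translates has a window.
\end{definition}

A window of a packing is a plane, a half-plane, or a strip between two parallel lines.

\begin{example}
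The cubic packing consists of the lines $\RR\times\{a\}\times\{b+\frac12\}$, for $a,b\in\ZZ$, and their images under cyclic permutation of the coordinates. Delete any periodic set of lines containing no two parallel lines at distance $1$. The resulting packings form a uniform family. Indeed, every limit is a translate of a packing with deletions of the same kind, and every possible window is pierced by two parallel lines of the cubic packing at distance $1$.
\end{example}

Until the end of \cref{Sec:Local}, we fix a uniform family $\calF$, closed under translation, and a packing $L\in\calF$. The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, and the word ``bounded'', depend only on $\calF$ and on any parameters displayed.

\begin{lemma} \label{Lem:Basic}
The manifold $M_L$ is hyperbolic. There is $R$, depending only on $\calF$, such that every point of $\RR^3$ is at distance less than $R$ from two non-parallel lines of $L$.
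\end{lemma}

\begin{proof}
By Hui's theorem~\cite{Hui}, a rod complement is hyperbolic if it has three rods with linearly independent directions and no two parallel rods are linearly isotopic in the complement of the others. If the first condition fails, some plane misses all the lines. If the second fails, some strip between parallel lines is a window. Finally, if there were no such $R$, some limit of translates would have all of its lines parallel, and so would miss a plane.
\end{proof}

We often use the following \emph{finiteness principle}. Take a cube $Q$ and a bounded number of segments, lines and planes. Cutting along planes that contain them and subdividing gives a linear triangulation of $Q$, with boundedly many simplices, in which they are subcomplexes. Only finitely many combinatorial types occur. Hence a homotopy class in $Q\setminus|L|$ that is determined by such data has a polygonal representative with boundedly many segments.

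We also fix a global triangulation. Choose a lattice commensurable with $\Lambda$ whose basis is close to half the standard basis. Cut each of its parallelepipeds along two planes through each line that meets it, and subdivide barycentrically. This gives a linear triangulation $\calT$ of $\RR^3$, invariant under a finite-index subgroup of $\Lambda$, in which $|L|$ is a full subcomplex. Its simplices have diameter at most $1$, and boundedly many meet each unit ball.

\subsection{The branched cover} \label{Subsec:Branched}

Write $X=\RR^3\setminus|L|$, $G=\pi_1(X)$ and $\Gamma=\pi_1(M_L)$. Thus $G$ is a normal subgroup of $\Gamma$ with quotient $\Lambda$. The hyperbolic structure identifies $\Gamma$ with a discrete group of isometries of $\HH^3$.

Since $L$ has boundedly many directions, there is a family of parallel planes, which we call \emph{slices}, meeting every line at an angle of at least $c$. A partition of unity gives a vector field of bounded length, tangent to the lines, whose flow carries slices to slices at unit speed. So $X$ is the product of a punctured slice with $\RR$, and $G$ is free.

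Let $\Xt$ be the universal cover of $X$ with the lifted Euclidean path metric, let $\Xh$ be its completion, and let $\pi\colon\Xh\to\RR^3$ be the projection. Near a point over $|L|$, the space $\Xh$ is the product of $\RR$ with a Euclidean cone of infinite angle. It is complete, simply connected and locally CAT(0), so it is CAT(0)~\cite[Theorem~II.4.1]{BH}. The triangulation $\calT$ lifts to $\Xh$.

The set $\Xh\setminus\Xt$ is a disjoint union of \emph{lifted lines}. The stabiliser in $G$ of a lifted line is generated by a \emph{meridian}, which acts parabolically on $\HH^3$. Every nontrivial power of the meridian fixes exactly that line in $\Xh$. Meridians of different lines of $L$ are independent in $H_1(X)$, so they do not commute in the free group $G$.

If $Q$ is a closed cube, each component of $\pi^{-1}(Q)$ is locally convex, and hence convex. In particular, $\pi_1(Q\setminus|L|)$ injects into $G$.

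\subsection{The polygonal metric}

For $x,x'\in\Xt$, let $d(x,x')$ be the least number of segments in a path in $\Xt$ from $x$ to $x'$ made of straight segments of length at most $1$. This metric is $\Gamma$-invariant. Two points of $\Xt$ in a common tetrahedron are at $d$-distance at most $2$, and a $d$-ball of radius $k$ meets at most $C(k)$ tetrahedra. Hence the set
\[
S_k(x)=\{g\in G : d(x,gx)\leq k\}
\]
is finite. By \cref{Lem:Basic}, there is a bounded $k_0$ such that every $S_{k_0}(x)$ contains meridians $a_x$ and $b_x$ of two non-parallel lines.

\begin{lemma} \label{Lem:Thick}
Every loop in $X$ made of at most $k$ segments of length at most $1$ is freely homotopic to a loop made of at most $C(k)$ such segments that stays at distance at least $c(k)$ from $|L|$.
\end{lemma}

\begin{proof}
Flowing the loop into any slice within distance $1$ of its base point keeps it inside a cube $Q$ of bounded size. View the boundedly many lines that come within distance $1$ of $Q$ as points moving in a slice. Any two of these points either have relative speed at least $c$ or stay at least $c$ apart. So we can choose the slice so that all the points are at least $\eta=c(k)$ apart.

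By the finiteness principle, the loop is homotopic to a loop in this slice with boundedly many segments. Push it radially out of the discs of radius $\eta/3$ about the points, and approximate the resulting circular arcs by polygons. The lines cross the slice at a definite angle, so the new loop stays a definite distance from them.
\end{proof}

\begin{lemma} \label{Lem:Meridians}
Let $a$ and $b$ be nontrivial powers of meridians of two non-parallel lines. If both lie in $S_k(x)\cap S_k(x')$, then $d(x,x')\leq C(k)$.
\end{lemma}

\begin{proof}
The elements $a$ and $b$ give two loops at $\pi(x)$ and two loops at $\pi(x')$, each with at most $k$ segments. Each loop links the corresponding line, so both lines pass within distance $k$ of both points. The lines make a definite angle, so all four loops lie in a cube $Q$ of bounded size.

The element $a$ preserves the component of $\pi^{-1}(Q)$ containing $x$. This component is closed and convex, so it contains a fixed point of $a$. The same holds for the component containing $x'$. The lifted line fixed by $a$ meets $\pi^{-1}(Q)$ in a connected set, so the two components coincide.

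Thus a path from $x$ to $x'$ can be chosen over $Q\setminus|L|$. Its homotopy class conjugates one pair of loops to the other. It is the only class that does so, since a non-commuting pair in a free group has trivial centraliser. The finiteness principle now bounds $d(x,x')$.
\end{proof}

\subsection{Kleinian groups}

Write $d_\HH$ for hyperbolic distance and $|g|$ for the translation length of an isometry $g$, so that $|g|=0$ if $g$ is parabolic. We use the following case of a theorem of Breuillard and Fujiwara~\cite[Theorem~1.4]{BF}.

\begin{lemma} \label{Lem:Helly}
Let $S$ be a finite set of isometries of $\HH^3$. If $|g|\leq D$ for all $g\in S\cup S^2$, then some point is moved at most $D+C$ by every element of $S$.
\end{lemma}

\begin{lemma} \label{Lem:Margulis}
Suppose that non-commuting elements $a,b\in\Gamma$ both move $y\in\HH^3$ at most $D$.
\begin{enumerate}
\item Every nontrivial element of $\Gamma$ moves $y$ at least $c(D)$.
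\item Every point moved at most $D$ by both $a$ and $b$ lies within $C(D)$ of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h\neq1$ moves $y$ very little, then so does $aha^{-1}$, and the two commute by the Margulis lemma. Maximal abelian subgroups of $\Gamma$ are malnormal, so $a$ lies in the one containing $h$. The same is true of $b$, which is a contradiction. This proves (1).

For (2), suppose that $y'$ is such a point and is very far from $y$. Near the midpoint of $[y,y']$, both $a$ and $b$ are close to screw motions along this geodesic, and screw motions with a common axis commute. So $[a,b]$ moves the midpoint very little. By convexity, $a$ and $b$ move the midpoint at most $D$, contradicting (1).
\end{proof}

Fix a Margulis constant $\varepsilon_0$. For each meridian $\mu$, let $B_\mu$ be the open horoball of points that $\mu$ moves less than $\varepsilon_0$. Different lifted lines give disjoint horoballs. Let $\calN$ be their complement in $\HH^3$, with its path metric. This is the space referred to in \cref{Thm:Model}. On $\calN$, the path metric is at least $d_\HH$ and is bounded by a universal function of $d_\HH$.

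\section{A linear isoperimetric inequality} \label{Sec:Iso}

The absence of windows makes the spaces $\Xh$ uniformly negatively curved on a large scale. Some care is needed because lines may intersect in a limit.

\begin{lemma} \label{Lem:NoFlats}
Let $L_j\in\calF$, and choose a base point in each branched cover $\Xh_j$. No ultralimit $Y$ of these pointed spaces contains a flat plane.
\end{lemma}

\begin{proof}
Translate so that the base points project to the origin. Along the ultrafilter, $L_j$ converges to an arrangement $L_\infty$, and the projections converge to a $1$-Lipschitz map $\pi\colon Y\to\RR^3$. This map is a local isometry away from $\pi^{-1}|L_\infty|$. Suppose that $\Pi\subset Y$ is a flat plane.

First suppose that $\pi(\Pi)$ is not contained in $|L_\infty|$, and let $\Omega$ be a component of $\Pi\setminus\pi^{-1}|L_\infty|$. On $\Omega$, the map $\pi$ agrees with an isometry $A$ from $\Pi$ onto a plane $P\subset\RR^3$. If $z$ lies in the closure of $\Omega$ and $A(z)\notin|L_\infty|$, then $\pi(z)=A(z)$, so $z\in\Omega$. Hence $A(\Omega)$ is a whole component of $P\setminus|L_\infty|$. Such a component is a convex region framed by lines, with the points where other lines pierce it removed.

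A small circle about a piercing point would lift to a closed loop in $Y$, and hence to a closed loop in $\Xt_j$ for almost all $j$. This is impossible, because the circle links a line of $L_j$ once. So $A(\Omega)$ is a window, contrary to uniformity.

Now suppose that $\pi(\Pi)\subset|L_\infty|$. Near a point of $Y$ whose image lies on exactly one line, $\pi^{-1}|L_\infty|$ is a geodesic, so it contains no open subset of $\Pi$. Therefore $\pi(\Pi)$ consists of intersection points of lines, and so is a single point.

Take an equilateral triangle in $\Pi$. Its sides are limits of three paths in $\Xt_j$ that form a closed curve and lie over a cube $Q_j$ of diameter $\varepsilon_j\to0$. The curve lies in a copy of the universal cover of $Q_j\setminus|L_j|$, whose fundamental group is free. For each combinatorial type of triangulation of $(Q_j,L_j)$, choose a map from the complement of the lines to a finite graph that induces an isomorphism of fundamental groups and factors through the retraction onto the dual complex. Its lift is a map to a tree. The preimage of a point has bounded combinatorial diameter, and hence has diameter at most $C\varepsilon_j$ in $\Xh_j$. The images of the three paths in the tree have a common point. So the three sides of the equilateral triangle have a common point, which is absurd.
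\end{proof}

\begin{lemma} \label{Lem:Shorten}
There is $\ell$, depending only on $\calF$, such that every loop in $\Xh$ of finite length greater than $2\ell$ has a subarc of length $2\ell$ whose endpoints are at distance at most $2\ell-1/\ell$.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample $\gamma_j$ in $\Xh_j$ for each $\ell=j$, parametrised by arc length. Fix a point $o_j$ on it, and let $\gamma_j(0)$ be a point of the loop farthest from $o_j$. Its distance $D_j$ from $o_j$ tends to infinity. In an ultralimit based at $\gamma_j(0)$, the loops converge to a geodesic line $\gamma$. The distance from $o_j$, minus $D_j$, converges to a convex $1$-Lipschitz function $b$. The function $b\circ\gamma$ is convex and has a maximum of $0$, so it vanishes identically.

The geodesics from $\gamma_j(s)$ to $o_j$ converge to rays $r_s$. These rays are mutually asymptotic, and $b$ decreases at unit speed along each. So $\gamma(s)$ is the point of $\gamma$ nearest to $r_s(t)$, and $r_s$ makes an angle of at least $\pi/2$ with both directions of $\gamma$. By~\cite[Proposition~II.9.3]{BH}, any two of the rays bound a flat half-strip. Thus the ultralimit contains arbitrarily large flat discs. Moving the base points to their centres and taking a diagonal sequence gives an ultralimit that contains a flat plane, contradicting \cref{Lem:NoFlats}.
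\end{proof}

We measure the area of a Lipschitz chain in $\Xh$ after composing it with $\pi$, counting multiplicity.

\begin{proposition} \label{Prop:Iso}
There is $\delta>0$, depending only on $\calF$, with the following property. Fix $p\in\RR^3$ and put $w(x)=e^{-\delta|\pi(x)-p|}$. Every rectifiable loop $\beta$ in $\Xh$ bounds a Lipschitz $2$-chain $D$ with
\[
\int_D w\leq C\int_\beta w.
\]
\end{proposition}

\begin{proof}
If $\beta$ is longer than $2\ell$, replace the subarc given by \cref{Lem:Shorten} with the geodesic joining its endpoints. Let $z$ be the midpoint of the subarc. The old and new arcs lie in the ball of radius $\ell$ about $z$, on which $w$ differs from $w(z)$ by a factor of at most $e^{\delta\ell}$. So the weighted length falls by at least
\[
w(z)\bigl(2\ell e^{-\delta\ell}-(2\ell-1/\ell)e^{\delta\ell}\bigr),
\]
which is at least $w(z)/(2\ell)$ for small $\delta$. The geodesic cone from $z$ over the two arcs has area at most $4\ell^2$, by convexity of the metric. Its weighted area is therefore at most $C$ times the fall in weighted length.

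After finitely many steps, the loop has length at most $2\ell$. Coning it off from one of its points costs at most $C$ times its weighted length.
\end{proof}

\section{Upper bounds on hyperbolic lengths} \label{Sec:Lengths}

Let $U$ be the unit tangent bundle of $\HH^3$, with the Sasaki metric and its volume form. Choose a Lipschitz function $\varphi(v,v')\geq0$ that depends only on the distance from $v$ to $v'$ and satisfies $\int_U\varphi(v,v')\,dv=1$. Take its support so small that no $v$ sees both a tangent vector to an oriented geodesic line and a tangent vector to its reverse. For an oriented geodesic segment $\sigma$ with unit speed, define
\[
F_\sigma(v)=\int\bigl(\varphi(v,\dot\sigma(t))-\varphi(v,-\dot\sigma(t))\bigr)\,dt.
\]
This is a smoothed, signed count of the passages of $\sigma$ through $v$. It changes sign when $\sigma$ is reversed. For a broken geodesic, define $F$ by adding over the segments.

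\begin{lemma} \label{Lem:Cochain}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is a closed polygon with $k$ sides, then $\int_U|F_\sigma|\leq Ck$.
\item Let $1\neq g\in\Gamma$, and let $\sigma$ be the union of the $\langle g\rangle$-translates of a broken geodesic with $k$ segments from a point $y$ to $gy$. Then $\int_{\langle g\rangle\backslash U}|F_\sigma|$ differs from $2|g|$ by at most $Ck$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to treat a triangle. Cut each side at the point where it touches the incircle. The two pieces that meet at a vertex have equal length and are traversed in opposite directions. Their tangent vectors pointing towards the vertex, at distance $t$ from the cut points, are within $Ce^{-t}$ of each other. Since $\varphi$ is Lipschitz, the two contributions cancel up to an error whose $L^1$-norm is at most $C\int_0^\infty e^{-t}\,dt$.

For (2), choose $y'$ on the axis of $g$ or, if $g$ is parabolic, with $d_\HH(y',gy')\leq1$. Apply (1) to the polygon that follows the broken geodesic from $y$ to $gy$ and returns through $gy'$ and $y'$. On summing over $\langle g\rangle$, the sides $[gy,gy']$ and $[y',y]$ cancel. So, up to an error of $Ck$, we may replace $\sigma$ by the union of the translates of $[y',gy']$. For an axis, the two terms defining $F$ have disjoint supports, and the integral is exactly $2|g|$. In the parabolic case, it is at most $2$.
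\end{proof}

The point of \cref{Lem:Cochain} is that the error terms do not involve the lengths of the segments, which we do not yet control.

\begin{proposition} \label{Prop:Lengths}
For every $x\in\Xt$ and $g\in S_k(x)$, we have $|g|\leq C(k)$.
\end{proposition}

\begin{proof}
Assume that $g\neq1$. By \cref{Lem:Thick}, its conjugacy class in $G$ is represented by a loop $\gamma$ with boundedly many segments at distance at least $2\eta$ from $|L|$, where $\eta=c(k)$. For a vector $z$ with $|z|<\eta$, the translate $\gamma+z$ represents the same class. Its lifts $\tilde\gamma$ are properly immersed lines in $\Xh$ that lie in $\Xt$, indexed by the cosets in $G/\langle g\rangle$. For almost every $z$, they miss the $1$-skeleton of $\calT$ and have an intersection number $\tilde\gamma\cdot\Sigma$ with each finite real simplicial $2$-chain $\Sigma$ in $\Xh$. Since $\Xh$ is contractible, this number depends only on $\partial\Sigma$.

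\emph{A linking inequality.} Let $w$ be the weight of \cref{Prop:Iso}, centred at a point of $\gamma$. For an edge $e$, write $w(e)$ for the value at its midpoint. We claim that every such $\Sigma$ satisfies
\begin{equation} \label{Eq:Link}
\int_{|z|<\eta}\ \sum_{\tilde\gamma}|\tilde\gamma\cdot\Sigma|\,dz\ \leq\ C(k)\sum_{e\subset\Xh}w(e)\,|\partial\Sigma(e)|,
\end{equation}
where $\partial\Sigma(e)$ is the coefficient of $e$. Write $\partial\Sigma$ as a positive combination of edge loops, without cancellation, and fill each loop $\beta$ with a chain $D$ from \cref{Prop:Iso}. For almost every $z$, the sum $\sum|\tilde\gamma\cdot D|$ is at most the number of solutions $(s,q)$ of $\pi D(q)-\gamma(s)=z$. By the area formula, the integral of this number over $|z|<\eta$ is at most the length of $\gamma$ times the area of $D$ lying over the $\eta$-neighbourhood of $\gamma$. There $w\geq c(k)$, so the integral is at most $C(k)\int_\beta w$. Adding over the loops proves \eqref{Eq:Link}.

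\emph{The chains.} Let $\Gamma'$ be a finite-index subgroup of $\Gamma$ that contains $G$ and preserves $\calT$. Choose any $\Gamma'$-equivariant map from the set of tetrahedra of $\Xh$ to $\HH^3$. A co-oriented triangle $t$ separates two tetrahedra; let $\sigma(t)$ be the geodesic segment joining their images. For $v\in U$, define
\[
\Sigma_v=\sum_t F_{\sigma(t)}(v)\,t.
\]
The sum is finite, because $\Gamma'$ acts properly on $\HH^3$ and has finitely many orbits of triangles. Also, $\Sigma_{hv}=h\Sigma_v$ for $h\in G$. We apply \eqref{Eq:Link} to $\Sigma_v$ and integrate over $v\in G\backslash U$.

\emph{The left side.} The tetrahedra visited by a lift of $\gamma+z$ define a broken geodesic $\sigma$, invariant under a conjugate of $g$, with at most $C(k)$ segments in each period. The intersection number of that lift with $\Sigma_v$ is $F_\sigma(v)$. Unfolding the sum over cosets and using \cref{Lem:Cochain}(2) gives
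\[
\int_{G\backslash U}\sum_{\tilde\gamma}|\tilde\gamma\cdot\Sigma_v|\,dv\ \geq\ 2|g|-C(k)
\]
for almost every $z$.

\emph{The right side.} Fix an edge of $\calT$ in $\RR^3$ and a lift $e$ of it. Then $\partial\Sigma_v(e)=\pm F_\sigma(v)$, where $\sigma$ is the broken geodesic through the images of the tetrahedra around $e$. If $e$ is not on a lifted line, its stabiliser in $G$ is trivial and $\sigma$ is a closed polygon with boundedly many sides. Otherwise, its stabiliser is generated by a meridian, which is parabolic, and $\sigma$ has boundedly many segments in each period. In both cases, \cref{Lem:Cochain} shows that the sum of $|\partial\Sigma_v|$ over all lifts of the edge has integral at most $C$ over $G\backslash U$.

Combining the two sides gives
\[
2|g|-C(k)\ \leq\ C(k)\sum_{e\subset\RR^3}w(e).
\]
The last sum is bounded, since $w$ decays exponentially and only $Cr^3$ edges meet a ball of radius $r\geq1$.
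\end{proof}

\section{The Euclidean model} \label{Sec:Model}

\cref{Prop:Lengths} gives a uniformly Lipschitz map to $\HH^3$. A degree argument shows that it cannot bring distant points together.

\begin{theorem} \label{Thm:Model}
\Paste{Model}
\end{theorem}

\begin{proof}
\emph{Step 1: a coarsely Lipschitz map.} By \cref{Prop:Lengths,Lem:Helly}, for each $x\in\Xt$ there is a point $u(x)\in\HH^3$ that is moved at most $C$ by every element of $S_{k_0+2}(x)$. Choose these points $\Gamma$-equivariantly. If $d(x,x')=1$, then $a_x$ and $b_x$ lie in $S_{k_0+2}(x')$, so they move both $u(x)$ and $u(x')$ at most $C$. By \cref{Lem:Margulis},
\[
d_\HH(u(x),u(x'))\leq C\,d(x,x')\qquad\text{for all }x,x'\in\Xt,
\]
and the injectivity radius of $M_L$ at the image of $u(x)$ is at least $c$.

\emph{Step 2: straightening.} Send each vertex $x$ of $\calT$ in $\Xt$ to $u(x)$, and each vertex on a lifted line to the fixed point of its meridian on $\partial\HH^3$. Each tetrahedron of $\Xh$ then determines a possibly degenerate geodesic simplex, which we call its \emph{image}. The induced map from the triangulated cover of $\TT_L$ to the end compactification of $\HH^3/\Gamma'$ is homotopic to the map that collapses each rod to a point. So the images cover $\HH^3$ with degree $1$.

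Since $|L|$ is a full subcomplex, each tetrahedron has vertices in $\Xt$, and its remaining vertices lie on a single lifted line. The hull of the finite vertices of its image has bounded diameter. Any other point $y$ of the image lies at some distance $t$ along a ray from this hull to the fixed point of a meridian $\mu$. The element $\mu$ has bounded displacement on the hull, so
\begin{equation} \label{Eq:Depth}
d_\HH(y,\mu y)\leq Ce^{-t}.
\end{equation}

\emph{Step 3: bounded multiplicity.} Fix $y=u(x_0)$ and $r\geq1$. We claim that at most $m(r)$ tetrahedra have images meeting the ball $B(y,r)$, where $m$ depends only on $\calF$. The injectivity radius on this ball is at least $c(r)$. By \eqref{Eq:Depth}, each such tetrahedron therefore has a vertex $x\in\Xt$ with $d_\HH(u(x),y)\leq C(r)$. Then $a_x$ and $b_x$ move $y$ at most $C(r)$, so there are at most $C(r)$ possibilities for the pair $(a_x,b_x)$. By \cref{Lem:Meridians}, each pair confines $x$ to a $d$-ball of bounded radius. This proves the claim.

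\emph{Step 4: a single sheet.} We show that $d_\HH(u(x'),y)\leq D$ implies $d(x',x_0)\leq C(D)$. The elements $a=a_{x'}$ and $b=b_{x'}$ move $y$ at most $D'=2D+C$. Put $m=m(1)$ and $r=mD'+1$.

Divide the tetrahedra whose images meet $B(y,r)$ into classes connected through faces. The image of the boundary of a class misses the ball, so each class has a constant degree over it. These degrees add up to $1$. Hence the images of some class $\mathcal C$ cover the ball. By Step~3, $\mathcal C$ has at most $m(r)$ tetrahedra, so their interiors lie within $d$-distance $C(D)$ of a point $x$. Note that $x$ depends on $y$ and $D$, but not on $x'$.

For $0\leq i\leq m$, the point $a^{-i}y$ lies in $B(y,r)$, and so in the image of some $\Delta_i\in\mathcal C$. The $m+1$ tetrahedra $a^i\Delta_i$ all have $y$ in their images, so two of them coincide. Thus, for some $1\leq p\leq m$, the element $a^p$ takes one tetrahedron of $\mathcal C$ to another, and $a^p\in S_{C(D)}(x)$. The same holds for some $b^q$ with $1\leq q\leq m$. Both powers lie in $S_{mk_0}(x')$, so \cref{Lem:Meridians} gives $d(x,x')\leq C(D)$. This applies in particular to $x_0$ in place of $x'$, and the assertion follows.

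\emph{Step 5: conclusion.} Every point of $\calN$ lies in the image of a tetrahedron and is moved at least $\varepsilon_0$ by every meridian. By \eqref{Eq:Depth}, it is within $C$ of $u(\Xt)$. Conversely, $u(\Xt)$ is within $C$ of $\calN$, by the bound on the injectivity radius. Compose $u$ with the nearest-point projection to $\calN$, and still call the result $u$. By Steps~1 and~4, it is an equivariant coarse equivalence with uniform control. The metric $d$ is a graph metric and $\calN$ is a path metric space, so $u$ is a uniform quasi-isometry.

The injectivity radius is at least $c$ throughout $\calN/\Gamma$, and every closed geodesic meets this set. This bounds the systole. Finally, $\vol(\HH^3/\Gamma')$ is at most $\vtet$ times the number of $\Gamma'$-orbits of tetrahedra, by Step~2. It is at least $c$ times this number, by Step~3 and the bound on the injectivity radius. The number of orbits is comparable to the Euclidean volume of the corresponding cover of $\TT_L$. Dividing by the degree of the cover gives the volume estimate.
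\end{proof}

\section{Locality of volume} \label{Sec:Local}

\subsection{A volume density}

We first distribute the hyperbolic volume over $\RR^3$ in a way that does not depend on the choice of $u$ or $\calT$.

Call $p\in X$ \emph{regular} if no line is at distance exactly $R$ from $p$, and the perpendicular from $p$ to each line within distance $R$ misses the other lines. Almost every point is regular. For $x\in\Xt$ over a regular point, these perpendiculars determine a finite set $S(x)$ of meridians of bounded polygonal length at $x$. By \cref{Lem:Basic}, two of them do not commute. For a large constant $C_1$, put
\[
\chi_x(y)=\max\Bigl\{0,\ C_1-\max_{\mu\in S(x)}d_\HH(y,\mu y)\Bigr\},
\qquad
Z(y)=\int_{\Xt}\chi_x(y)\,dx.
\]
By \cref{Lem:Margulis}, $\chi_x$ is supported within a bounded distance of $u(x)$. By \cref{Thm:Model}, we can choose $C_1$ so that, for each $y\in\calN$, we have $\chi_x(y)\geq1$ for almost all $x$ in some $d$-ball of radius $1$. The same theorem confines the $x$ with $\chi_x(y)>0$ to a $d$-ball of bounded radius. Hence $c\leq Z\leq C$ on $\calN$.

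Let $\hat y$ be the point of $\calN$ nearest to $y\in\HH^3$, and define
\begin{equation} \label{Eq:Density}
f(L,p)=\int_{\HH^3}\frac{\chi_x(\hat y)}{Z(\hat y)}\,dy,\qquad\text{where }\pi(x)=p.
\end{equation}
This does not depend on the lift $x$. It is bounded, since the part of a horoball above a bounded piece of its boundary has bounded volume. Unfolding over $\Gamma$ gives
\begin{equation} \label{Eq:Total}
\int_{\TT_L}f(L,p)\,dp=\int_{\Gamma\backslash\HH^3}\int_{\Xt}\frac{\chi_x(\hat y)}{Z(\hat y)}\,dx\,dy=\vol(M_L).
\end{equation}

\subsection{Limits and rigidity}

In this subsection, $L$ denotes a packing, not necessarily periodic, that is the limit of a sequence $L_j\in\calF$. We assume that the origin is regular for $L$. The objects $X$, $G$, $\Xt$, $d$ and $S(x)$ are defined as before, and a subscript $j$ marks the corresponding objects for $L_j$. Fix lifts $o$ and $o_j$ of the origin.

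A path or homotopy in $X$ lies in $X_j$ for large $j$. So each $x\in\Xt$ and each $g\in G$ determine $x_j\in\Xt_j$ and $g_j\in G_j$ for large $j$, compatibly with the group actions.

\begin{lemma} \label{Lem:Compare}
Fix $x,x'\in\Xt$, $p\in X$ and $k\geq1$. For all large $j$:
\begin{enumerate}
\item $c\,d(x,x')\leq d_j(x_j,x_j')\leq d(x,x')$; and
\item every lift of $p$ within $d_j$-distance $k$ of $o_j$ has the form $x''_j$, where $d(o,x'')\leq Ck$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bound in (1) is immediate. Take a large cube $Q$ transverse to $L$, and disjoint thin tubes about the lines of $L$ meeting it that miss the given points. For large $j$, the tubes contain the corresponding lines of $L_j$ close to their cores. The complement of the tubes in $Q$ is then a deformation retract of both $Q\setminus|L|$ and $Q\setminus|L_j|$. By \cref{Subsec:Branched}, two paths in it are homotopic in $X$ if and only if they are homotopic in $X_j$.

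A segment of length at most $1$ in $X_j$ meets boundedly many tubes, and turns through an angle of less than $\pi$ about the line in each. So a path with $k$ segments can be pushed out of the tubes to a path with at most $Ck$ segments. Both assertions follow.
\end{proof}

Conjugate so that $u_j(o_j)$ is a fixed point $y_0\in\HH^3$. For each $g\in G$, the isometries $g_j$ move $y_0$ a distance bounded independently of $j$. Along a subsequence, they converge for all $g$ to a representation $\rho\colon G\to\mathrm{PSL}(2,\mathbb C)$. By \cref{Lem:Margulis,Lem:Compare}, every nontrivial element moves $y_0$ at least $c$. So $\rho$ is discrete and faithful, and it sends meridians to parabolics. It therefore determines horoballs $B_\mu$ and their complement $\calN$.

If a horoball for $L_j$ meets a fixed ball about $y_0$, then its meridian has bounded polygonal length at $o_j$, by \cref{Thm:Model}. By \cref{Lem:Compare}, it comes from one of finitely many meridians in $G$. Hence $\calN_j\to\calN$ on compact sets. Let $u(x)$ be an ultralimit of the points $u_j(x_j)$. By \cref{Thm:Model,Lem:Compare}, this defines a $\rho$-equivariant quasi-isometry $u\colon(\Xt,d)\to\calN$.

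\begin{proposition} \label{Prop:Rigid}
Any two representations of $G$ obtained in this way are conjugate by an isometry of $\HH^3$.
\end{proposition}

\begin{proof}
Let $\rho$ and $\rho'$ be two such representations. Their quasi-isometries give a coarsely equivariant quasi-isometry $\Phi\colon\calN\to\calN'$. Points of $\partial B_\mu$ are moved $\varepsilon_0$ by $\rho(\mu)$. Their images are therefore moved a bounded distance by $\rho'(\mu)$, and they lie outside $B'_\mu$. So they are a bounded distance from $\partial B'_\mu$. The same holds for a quasi-inverse of $\Phi$.

We may thus assume that $\Phi$ restricts to uniform quasi-isometries between corresponding horospheres. Extend it over each horoball by $(z,t)\mapsto(\Phi(z),t)$ in upper half-space coordinates, as in~\cite{Schwartz}. This extension and that of the quasi-inverse are coarsely Lipschitz on $\HH^3$, so they are quasi-isometries. The boundary map is a quasiconformal conjugacy from $\rho$ to $\rho'$.

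It remains to show that its Beltrami coefficient, which is $\rho(G)$-invariant, vanishes almost everywhere. We follow~\cite[Theorem~2.9]{McMullen}. If it does not vanish, choose a Lebesgue point $\xi$ at which it is nonzero and which is not the centre of a horoball. The vertical ray towards $\xi$ meets $\calN$ at points converging to $\xi$. At each of these points, two non-commuting parabolics in $\rho(G)$ have bounded displacement.

Move these points to $y_0$ by Euclidean dilations and translations, and pass to a limit. We obtain M\"obius maps $a$ and $b$ that preserve a nonzero constant Beltrami coefficient. Both must fix $\infty$, so $\operatorname{tr}[a,b]=2$. However, J\o rgensen's inequality~\cite{Jorgensen} gives $|\operatorname{tr}[a,b]-2|\geq1$ for each of the approximating pairs of parabolics. This is a contradiction.
\end{proof}

\begin{lemma} \label{Lem:Continuity}
The sequence $f(L_j,0)$ converges, and its limit depends only on $L$.
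\end{lemma}

\begin{proof}
Pass to a subsequence along which the representations converge to $\rho$. If $x$ lies over a regular point, then $S(x_j)=\{\mu_j:\mu\in S(x)\}$ for large $j$, so $\chi_{x_j}\to\chi_x$ locally uniformly. For $y$ in a bounded set, only points at bounded $d_j$-distance from $o_j$ contribute to $Z_j(y)$. \cref{Lem:Compare} and bounded convergence therefore give $Z_j\to Z$, where $Z$ is defined using $\rho$.

We also have $\calN_j\to\calN$, and the part of the integral \eqref{Eq:Density} at depth more than $t$ in the horoballs is at most $Ce^{-2t}$. So $f(L_j,0)$ converges along the subsequence to the integral \eqref{Eq:Density} computed from $L$ and $\rho$. By \cref{Prop:Rigid}, this value depends only on $L$.
\end{proof}

\begin{theorem} \label{Thm:Local}
\Paste{Local}
\end{theorem}

\begin{proof}
Let $L_j'$ be a uniformly random translate of $L_j$. By \eqref{Eq:Total}, the ratio in question is the expected value of $f(L_j',0)$. By Skorokhod's representation theorem, we may assume that $L_j'$ converges almost surely to a random packing $L'$. The distribution of $L'$ is translation-invariant, so the origin is almost surely regular for $L'$. By \cref{Lem:Continuity} and bounded convergence, the expected values converge. The limit is positive by \cref{Thm:Model}.

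The union of two uniform families is uniform. So two sequences with the same limiting distribution can be interleaved, and they give the same limit.
\end{proof}

\section{Volume asymptotics in terms of rod parameters} \label{Sec:Asymptotic}

A line lattice $H$ is determined by the direction of its identity component and by a lattice in the orthogonal plane. This makes the set of line lattices a manifold. The quotient $\RR^3/H$ is a $2$-torus, whose characters form the group
\[
H^*=\{\xi\in\RR^3:\xi\cdot H\subset\ZZ\}\cong\ZZ^2.
\]

\begin{definition} \label{Def:Generic}
For $n\geq3$, a tuple $(H_1,\ldots,H_n)$ of line lattices is \emph{generic} if:
\begin{enumerate}
\item any three of their directions are linearly independent;
\item for $i\neq k$, the direction of $H_i$ projects to an irrational direction in $\RR^3/H_k$; and
\item the only solution of $\xi_1+\cdots+\xi_n=0$ with $\xi_i\in H_i^*$ is the trivial one.
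\end{enumerate}
\end{definition}

Locally, these conditions exclude countably many proper analytic subsets. So almost every tuple is generic.

\begin{lemma} \label{Lem:GenericWindows}
If $(H_1,\ldots,H_n)$ is generic, then no arrangement formed from cosets $a_1+H_1,\ldots,a_n+H_n$ has a window.
\end{lemma}

\begin{proof}
Let $\Omega$ be a window in a plane $P$. By (1), the plane is parallel to at most two of the directions, and it is transverse to the direction of some $H_k$. If $P$ contains two lines from one coset, then by (2) it is parallel to none of the other directions. So $\Omega$ is a plane, a half-plane, a strip or a sector.

If $\Omega=P$, then it surjects onto $\RR^3/H_k$. Otherwise, it contains an open half-strip parallel to the direction of some $H_i$, with $i\neq k$. By (2), this half-strip also surjects onto $\RR^3/H_k$. In either case, $\Omega$ meets $a_k+H_k$, which is a contradiction.
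\end{proof}

We use the following equidistribution theorem of Horesh and Karasik~\cite{HK}, which refines work of Schmidt~\cite{Schmidt}. The number of primitive vectors $\mathbf v\in\ZZ^3$ of length at most $T$ is asymptotic to a constant times $T^3$. The homothety classes of the planar lattices $\ZZ^3\cap\mathbf v^\perp$ become equidistributed, with the plane uniformly distributed and the lattice within it distributed according to Haar measure.

The projection of $\ZZ^3$ to $\mathbf v^\perp$ is dual to $\ZZ^3\cap\mathbf v^\perp$ and has covolume $1/|\mathbf v|$. So, for a random primitive vector of length at most $T$, the line lattice $\sqrt T\,H(\mathbf v)$ converges in distribution to a measure $\nu$, described as follows. The direction is uniform, and the cross-section is a Haar-random lattice of covolume $1/s$, where $s$ is independent and has density $3s^2$ on $(0,1)$.

\begin{theorem} \label{Thm:Asymptotic}
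\Paste{Asymptotic}
\end{theorem}

\begin{proof}
Let $L_j$ be the image under $A_j$ of the lifts of the rods, with period lattice $A_j\ZZ^3$. Then $M_{L_j}\cong M_j$ and $\vol(\TT_{L_j})=|\det A_j|$. Discard finitely many terms, so that any three direction vectors are linearly independent and all the $L_j$ are $K$-separated for a common $K$.

We first check that $L_j$ has no window. Any plane $P$ is pierced by the lifts of some rod in a coset of a planar lattice, so no plane or half-plane is a window. A strip between parallel lines is bounded by two lifts of the same rod. The translates of the closed strip by periods then cover $P$. So one of the piercing points can be translated into the closed strip, and it lies in the interior because the rods are disjoint.

Every limit of translates of the $L_j$ is either a translate of one of them or a union of cosets of $H_1,\ldots,H_n$. By \cref{Lem:GenericWindows}, the $L_j$ form a uniform family. In particular, $M_j$ is hyperbolic.

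Put $H_{ij}=A_jH(\mathbf v_{ij})$. Choose bases of $H_{ij}^*$ that converge to a basis of $H_i^*$, and use them to identify each $\prod_i\RR^3/H_{ij}$ with $\prod_i\RR^3/H_i$. A translate of $L_j$ corresponds to a point of this $2n$-torus. Fix a nontrivial character, corresponding to $(\xi_{1j},\ldots,\xi_{nj})\to(\xi_1,\ldots,\xi_n)$. Translating $L_j$ by $p$ multiplies this character by $e^{2\pi\mathrm i\,p\cdot(\xi_{1j}+\cdots+\xi_{nj})}$. By (3), the frequency is nonzero for large $j$, so the character has mean zero over the translates.

Hence a random translate of $L_j$ converges in distribution to the arrangement formed from independent, uniformly random cosets of the $H_i$. Its lines are almost surely disjoint, and its distribution does not depend on the positions of the rods. \cref{Thm:Local} now shows that $\vol(M_j)/|\det A_j|$ converges to a positive number $\calD(H_1,\ldots,H_n)$ that depends only on the $H_i$.

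After a common dilation, every tuple lies in the support of $\nu^n$. So every generic tuple is a limit of the kind considered, and $\calD$ is defined on all generic tuples. For continuity, let generic tuples converge to a generic tuple. Approximate the $k$th tuple, and its value of $\calD$, to within $1/k$ by a normalised rod complement. Applying the formula to these rod complements shows that the values of $\calD$ converge to its value at the limit.
\end{proof}

\begin{corollary} \label{Cor:Random}
\Paste{Random}
\end{corollary}

\begin{proof}
Take any sequence $T_j\to\infty$ and put $A_j=\sqrt{T_j}\,I$. The normalised line lattices converge in distribution to $\nu^n$. By Skorokhod's theorem, we may assume that they converge almost surely to a tuple $(H_1,\ldots,H_n)$, which is almost surely generic.

For fixed direction vectors, there are only finitely many isotopy classes of disjoint placements. Apply \cref{Thm:Asymptotic} to placements of least volume, and then to placements of greatest volume. Both $V^\pm_{T_j}/T_j^{3/2}$ converge almost surely to $\calD(H_1,\ldots,H_n)$, which proves (1) and (2).

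Finally, choose for each $j$ a placement of least systole. As in the proof of \cref{Thm:Asymptotic}, all but finitely many of these placements almost surely form a uniform family. By \cref{Thm:Model}, the lower limit of their systoles is almost surely positive. This gives (3).
\end{proof}

\section{Further discussion} \label{Sec:Discussion}

We have shown that the density $\calD$ exists and is positive and continuous, but we have not found a closed formula for it. Our constants come from compactness arguments and are not explicit. Three standard rods give volume $2\,\voct$, where $\voct$ is the volume of the regular ideal octahedron~\cite{DHP}. This suggests an extremal problem.

\begin{question}
Does every hyperbolic complement of three rods satisfy
\[
\vol(M)\leq 2\,\voct\sqrt{|\det(\mathbf v_1,\mathbf v_2,\mathbf v_3)|}\,?
\]
\end{question}

\cref{Thm:Asymptotic} does not treat parameters whose normalised line lattices degenerate. The continued fraction family of~\cite{DHP} lies in this range.

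\begin{question}
How does $\calD(H_1,\ldots,H_n)$ behave as one or more of the line lattices acquires a very short vector?
\end{question}

\cref{Sec:Local} attaches a canonical Kleinian group to every packing that is a limit of a uniform family, including the generic quasiperiodic packings of \cref{Sec:Asymptotic}. Periodic approximants were needed to produce this group.

\begin{question}
Let $L$ be any $K$-separated packing such that no limit of its translates has a window. Does $\RR^3\setminus|L|$ carry a hyperbolic structure modelled on its polygonal metric?
\end{question}

\end{document}
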